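\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\W}{\mathrm W}
\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\R}{\mathrm R}
\newcommand{\h}{\mathrm h}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bH}{b_{\mathbb H}}
\newcommand{\We}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\allowdisplaybreaks

\title{Generators and relations for the Witt rings\\ of all complex flag varieties}
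\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which complex flag varieties have a Witt ring that is an exterior algebra on generators of odd degrees. The criterion can be read off the Dynkin diagram. It follows from an explicit presentation of the graded Witt ring of every complex flag variety. This ring is the tensor product of a complete intersection in degree zero and an exterior algebra, except for one family in type $D_{2j}$, three varieties of type $E_7$ and three of type $E_8$. For the exceptions, whose rings we also compute, no such decomposition exists.
\end{abstract}

Let $G$ be a simply-connected compact Lie group with Dynkin diagram $\Sigma$. A subdiagram $H\subset\Sigma$ determines a Levi subgroup $L=L_H$ and a complex flag variety $G/L$. The Witt ring of $G/L$ is the $\ZZ/4$-graded algebra over $k:=\ZZ/2$ with components
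\[
\W^i(G/L)=\operatorname{coker}\bigl(\K^{2i}(G/L)\to\KO^{2i}(G/L)\bigr).
\]
It coincides with Balmer's algebraic Witt ring, and it determines the torsion in $\KO^*(G/L)$ \cite{Z11,Z15}. The Witt ring of a product of flag varieties is the tensor product of the Witt rings of the factors. We therefore assume throughout that $G$ is simple and that $H\ne\Sigma$.

Let $[H]$ be the negative of the longest element of the Weyl group of $L$. It permutes $H$, and we put
\[
r:=|\Sigma/[\Sigma]|,\qquad s:=|H/[H]|,\qquad d:=r-s .
\]
For $H=\emptyset$, Zibrowius \cite{Z15} showed that $\W^*(G/L)$ is an exterior algebra on $d$ generators of odd degrees. The main theorem of Hemmert and Zibrowius \cite[Theorem~2]{HZ} gives the same conclusion for a list of connected subdiagrams $H$. Twelve connected subdiagrams of $E_6$, $E_7$ and $E_8$ are left open there, and disconnected subdiagrams are treated only for $F_4$. We replace the list by a necessary and sufficient condition.

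\begin{maintheorem}\label{thm:ext}
The Witt ring of $G/L_H$ is an exterior algebra on generators of odd degrees if and only if both of the following hold:
\begin{enumerate}
\item[(i)] No two distinct components of $H$ contain roots of the same length.
\item[(ii)] $H$ has no component of type $D_{2j}$ with $j\ge2$. If $G$ is of type $E_n$, then $H$ also has no component of type $D_5$, $D_7$ or $E_7$.
\end{enumerate}
In this case the number of generators is $d$.
\end{maintheorem}

We obtain this criterion by computing all the rings. In the introduction of \cite{HZ}, it is suggested that each of them should be the tensor product of a ring in degree zero and an exterior algebra on odd generators. This is true in most cases, but not in all.

Some notation is needed to state the answer. If $G$ is of type $B_n$, $C_n$ or $D_n$, then $H$ consists of diagrams $A_{n_1-1},\dots,A_{n_l-1}$ and a terminal diagram $B_m$, $C_m$ or $D_m$, where $n_i\geq1$ and $n=m+n_1+\dots+n_l$. In type $D_n$ we take $m\ne1$, and we apply a diagram automorphism if necessary. In type $A_{n-1}$ we use the same notation with $m=0$. Simple roots are numbered as in \cite{Bou}. We call $G/L$ \emph{exotic} in the following cases:
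\begin{itemize}
\item $G$ is of type $D_n$, $m>0$, and $m,n_1,\dots,n_l$ are all even;
\item $G$ is of type $E_7$, and $H$ is of type $D_4+A_1$, $D_5+A_1$ or $D_6$;
\item $G$ is of type $E_8$, and $H$ is of type $D_6$, $D_7$ or $E_7$.
\end{itemize}
Let $\cE\subset\W^*(G/L)$ be the subring generated by the homogeneous real and quaternionic vector bundles. It will be described in terms of the ungraded rings
\[
\cF(a_0,\dots,a_l):=H^*\bigl(\mathrm U(a_0+\dots+a_l)/(\mathrm U(a_0)\times\dots\times\mathrm U(a_l));\,k\bigr).
\]
Such a ring is generated by the coefficients of $l+1$ Chern polynomials of degrees $a_0,\dots,a_l$, subject to the relation that their product is $1$. We write $e$ for the top Chern class of the first factor, and $e'$ for the product of the other top Chern classes. Finally, let $\bH$ be the number of fundamental representations of $G$ of quaternionic type.

\begin{maintheorem}\label{thm:split}
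Suppose $G/L$ is not exotic. Then $\cE$ is the complete intersection given in Table~\ref{tab:split}, it is concentrated in degree $0$, and
\[
\W^*(G/L)\cong\cE\otimes\Lambda(u_1,\dots,u_d).
\]
Exactly $\bH-b$ of the $u_i$ have degree $1$, and the others have degree $3$. In type $C_n$, $b=\lceil m/2\rceil$. In all other types, $b=1$ if $L$ has an irreducible representation of quaternionic type, and $b=0$ otherwise.
\end{maintheorem}

Explicitly, outside type $C_n$ we have $b=1$ in two situations: $G$ is classical, $\bH>0$ and all $n_i$ are even; or $G=E_7$ and $H\supset\{\alpha_2,\alpha_5,\alpha_7\}$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
$\Sigma$ & $H$ & $\cE$\\
\midrule
$A_{n-1},B_n,C_n$ & arbitrary & $\cF(\lfloor m/2\rfloor,\lfloor n_1/2\rfloor,\dots,\lfloor n_l/2\rfloor)$\\
$D_n$ & $m$ odd or zero & $\cF(\lfloor m/2\rfloor,\lfloor n_1/2\rfloor,\dots,\lfloor n_l/2\rfloor)$\\
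$D_n$ & $m>0$ even, some $n_i$ odd & $\cF(m/2,\lfloor n_1/2\rfloor,\dots,\lfloor n_l/2\rfloor)[p]/(p^2+ep)$\\
$E_n$ & $A_{j_1}+\dots+A_{j_l}$, except $(*)$ & $\cF(\lceil j_1/2\rceil,\dots,\lceil j_l/2\rceil)$\\
$E_7$ & $A_{j_1}+\dots+A_{j_l}$, case $(*)$ & $\cF(\lceil j_1/2\rceil,\dots,\lceil j_{l-1}/2\rceil,1)/(z^3)$\\
$E_n$ & $D_4$, \ $D_5$, \ $E_6$ & $\cF(1,1,1)$, \ $\cF(1,2)$, \ $k$, respectively\\
$E_8$ & $D_4+A_j$, \ $D_5+A_j$, \ $E_6+A_1$ & previous row $\otimes\;k[z]/(z^4)$\\
$F_4,G_2$ & arbitrary & $k$\\
\bottomrule
\end{tabular}
\caption{The non-exotic cases. In case $(*)$, $G=E_7$ and the first $l-1$ components of $H$ contain $\alpha_2,\alpha_5,\alpha_7$. There, $z$ denotes the Chern class of the last factor.}
\label{tab:split}
\end{table}

\begin{maintheorem}\label{thm:exotic}
Suppose $G/L$ is exotic. Let $S=S^+\oplus S^-$ be the algebra in Table~\ref{tab:exotic}, decomposed by the parity of the number of factors $\xi,\eta,\zeta$ in a monomial. Then $\cE=S^+$ is concentrated in degree $0$, and
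\[
\W^*(G/L)\cong(\cE\oplus\cM)\otimes\Lambda(u_1,\dots,u_{d-1}),
\qquad \cM:=\Hom_k(S^-,k),\quad \cM\cdot\cM=0 .
\]
Give $\zeta$ the degree $|\zeta|\in\ZZ/4$ in the table, and give all other generators of $S$ degree $0$. Then the dual of the degree $j$ part of $S^-$ lies in $\W^{|\zeta|-j-1}$. The degrees $|u_i|$ are also in the table.

None of these Witt rings is the tensor product of an evenly graded ring and an exterior algebra on generators of odd degrees.
\end{maintheorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllccc}
\toprule
$\Sigma$ & $H$ & $S$ & $|\zeta|$ & $d$ & $|u_i|$\\
\midrule
$D_n$ & & $\cF(\frac m2,\frac{n_1}2,\dots,\frac{n_l}2)[\xi,\eta,\zeta]/(\xi\eta,\xi\zeta,\eta\zeta,\xi^2+\eta^2+e,\zeta^2+e')$ & $n$ & $\frac{n-m}2$ & $3$\\
$E_7$ & $D_6$ & $k[\xi,\eta,\zeta]/(\xi\zeta,\ \eta\zeta,\ \zeta^2+\xi\eta,\ \eta^2+\xi^4)$ & $2$ & $1$ & --\\
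$E_7$ & $D_5+A_1$ & $k[\xi,\eta,\zeta]/(\xi\zeta,\ \eta\zeta,\ \zeta^6+\xi\eta,\ \eta^2+\xi^4)$ & $2$ & $2$ & $1$\\
$E_7$ & $D_4+A_1$ & (previous row)$[p]/(p^2+(\xi^2+\zeta^4)p+\eta^2)$ & $2$ & $2$ & $1$\\
$E_8$ & $E_7$ & $k[\xi,\eta,\zeta]/(\xi\eta,\ \xi\zeta+\eta^2,\ \eta\zeta+\xi^4,\ \zeta^2)$ & $0$ & $1$ & --\\
$E_8$ & $D_7$ & $k[\xi,\eta,\zeta]/(\xi\zeta,\ \eta^2+\xi^4,\ \eta\zeta+\xi^3\eta,\ \zeta^2+\xi^6)$ & $0$ & $2$ & $3$\\
$E_8$ & $D_6$ & (previous row)$[p]/(p^2+\xi\eta p+\zeta^2)$ & $0$ & $2$ & $3$\\
\bottomrule
\end{tabular}
\caption{The exotic cases.}
\label{tab:exotic}
\end{table}

\begin{example}[The twelve open cases]
Of the cases left open in \cite[Table~1]{HZ}, exactly three give exterior algebras on odd generators. They are $A_5,A_6,A_7\subset E_8$, with $5$, $5$ and $4$ generators of degree $3$.
\end{example}

\begin{example}[$D_n\supset D_{2j}$]
Here $\cE=k[p]/(p^2)$. The Witt ring is an exterior algebra on $d$ odd generators and one further generator, of degree $0$. (The corresponding example in \cite{HZ} speaks of two further generators. For $n=2j+1$, our count agrees with the Witt groups of quadrics in \cite{Z11}.)
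\end{example}

\begin{example}[Isotropic planes in $\mathbb C^8$]
The smallest exotic variety is given by the three outer nodes of $D_4$. We find $\W^0=k^3$, $\W^3=k^3$ and $\W^1=\W^2=0$. The maximal ideal of this ring has square zero.
\end{example}

\begin{example}[$E_8\supset E_7$]
The ring $\W^0$ has basis $1,\xi^2,\xi^4,\eta^2$. The module $\W^3$ is dual to the span of $\xi,\xi^3,\eta,\zeta$ and requires three generators. The other two Witt groups vanish.
\end{example}

Parts of Theorem~\ref{thm:split} were known. Hemmert \cite{H} computed the Witt groups in all classical types, and the ring structure in types $A$, $B$, $C$ and in part of type $D$. The classical rows of Table~\ref{tab:split} are essentially his, and the last row is due to \cite{HZ}. We rederive them in a few lines from formulas that we need anyway. Our contributions are the remaining cases of types $E_6$, $E_7$, $E_8$, the exotic rings, and the resulting classification. Lambert and Rabelo \cite{LR} have calculated by computer the Betti numbers of the split \emph{real} flag manifolds of rank at most seven. For the exotic cases of types $D_4$ and $E_7$, their numbers agree with our dimensions when degrees are read modulo $4$. We use neither this comparison nor any machine computation.

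\subsection*{Application to the Stable Converse Soul Question}
By \cite[\S\,2.2]{Z15}, the cokernel of $\mathrm{RO}(L)\to\KO^0(G/L)$ is $\W^0/\cE$. Theorems~\ref{thm:split} and~\ref{thm:exotic} thus show that this map is onto if and only if $d\le1$, or $d\le3$ and all odd generators (including those of $\cM$) have the same degree. For $E_8$, the condition is $s\ge5$. In these cases every real vector bundle is stably homogeneous, and hence stably admits a metric of non-negative sectional curvature \cite{GZ}.

\tableofcontents

\section{Overview}

As in \cite{Z15,H,HZ}, we identify the Witt ring with the Tate cohomology of $\R L\otimes_{\R G}\ZZ$. It is then governed by the Tate cohomology ring $\cB$ of $\R L$ and by the ideal $J\subset\cB$ coming from $G$. The passage from $(\cB,J)$ to the Witt ring uses a Koszul complex, in analogy with Cartan's model for the real cohomology of a homogeneous space. The main work is to determine $J$.

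In \cite{HZ} this is done when the relevant Weyl orbits meet the cone of self-dual $H$-dominant weights in single points. To do without this condition, we sum over all weights of a given length instead of over a Weyl orbit. Let $Y$ be the lattice of weights fixed by $[H]$. We show in \S\,\ref{sec:setup} that $\cB$ is a ring of invariants in $k[Y]$, and that $J$ is generated by the coefficients of the \emph{theta series of $Y$}. Only few lattices occur, and their theta series can be handled directly. We do this in \S\,\ref{sec:classical} for the classical types and in \S\,\ref{sec:exceptional} for the exceptional types. Theorem~\ref{thm:ext} and the last assertion of Theorem~\ref{thm:exotic} are deduced in \S\,\ref{sec:final}.

\section{The setup}\label{sec:setup}

\subsection{Notation}
Let $X\supset Q$ be the weight and root lattices of $G$, and let $\We\supset\We_H$ be the Weyl groups of $G$ and $L$. Thus $\R G=\ZZ[X]^\We$ and $\R L=\ZZ[X]^{\We_H}$. The \emph{norm} of a weight $\lambda$ is $(\lambda,\lambda)$, with the inner product of \cite[Plates]{Bou}. Put
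\[
\sigma:=[H],\qquad Y:=X^\sigma,\qquad \We':=\{w\in\We_H\mid w\sigma=\sigma w\}.
\]
The lattice $Y$ has rank $s$ and lies in the real span of $H$.

We grade $\ZZ[X]$ by $\deg e^\lambda:=2\langle2\rho^\vee,\lambda\rangle\in\{0,2\}\subset\ZZ/4$. This degree depends only on the class of $\lambda$ in $X/Q$. A self-dual irreducible representation of $G$ is real if it has degree $0$ and quaternionic if it has degree $2$ \cite[\S\,4.2]{HZ}. The same holds for $L$, since the half sums of the positive coroots of $G$ and of $L$ agree on the span of $H$.

For a ring with involution $*$, we write $\h^\pm=\ker(1\mp*)/\operatorname{im}(1\pm*)$ for its Tate cohomology. The theorems of Hodgkin and Bousfield give ring isomorphisms
\begin{equation}\label{eq:HB}
K:=\K^0(G/L)\cong\R L\otimes_{\R G}\ZZ,\qquad \W^*(G/L)\cong\h^*(K).
\end{equation}
The second is induced by complexification, and takes $\W^0\oplus\W^2$ to $\h^+$ and $\W^1\oplus\W^3$ to $\h^-$. Moreover, $\R L$ is free over $\R G$. See \cite[\S\S\,1.2, 2.3]{Z15} for these facts. Elements of odd degree in $\W^*(G/L)$ have square zero \cite[\S\,3.3]{HZ}.

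The ring $\R G$ is polynomial on the reduced fundamental representations $\tilde\rho$. Let $x_1,\dots,x_r$ consist of the self-dual $\tilde\rho$ and one product $\tilde\rho\tilde\rho^*$ for each dual pair. Of these elements, $\bH$ are quaternionic and the others are real. They form a regular sequence in $\R L$, and $\h^*(\R G)=k[x_1,\dots,x_r]$. We have
\begin{equation}\label{eq:quot}
\W^*(G/L)\cong\h^*\bigl(\R L/(x_1,\dots,x_r)\bigr).
\end{equation}
Indeed, if $R$ is a ring with involution that is flat over $\ZZ[\tilde\rho,\tilde\rho^*]$, then the kernel of $R/(\tilde\rho\tilde\rho^*)\to R/(\tilde\rho,\tilde\rho^*)$ is a direct sum of two submodules interchanged by $*$. It therefore has no Tate cohomology (cf.\ \cite[Lemma~2.7]{H}). Apply this to one pair at a time.

Put $\cB:=\h^+(\R L)$ and $J:=(x_1,\dots,x_r)\cB$. The ring $\cB$ is graded, the classes of the $x_i$ are homogeneous, and $\cB\to\W^*(G/L)$ is a graded map with image $\cE$.

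\subsection{Truncation and theta series}
Let $\tau$ be an involution of a lattice $Z$. Reducing modulo $2$ and deleting all $e^\lambda$ with $\tau\lambda\neq\lambda$ defines a ring homomorphism from the $\tau$-invariants of $\ZZ[Z]$, or of $k[Z]$, to $k[Z^\tau]$. It is the projection to $\h^+$. We call it \emph{truncation}; it is an instance of the Brauer homomorphism (cf.\ \cite{TV}).

\begin{lem}
We have $\h^-(\R L)=0$, and truncation along $\sigma$ induces an isomorphism $\cB\cong k[Y]^{\We'}$.
\end{lem}
\begin{proof}
The duality on $\R L$ is the restriction of $\sigma$, and it permutes the basis of orbit sums. So $\h^-=0$, and $\cB$ has a basis consisting of the $\We_H$-orbit sums of the $H$-dominant weights in $Y$. For $\lambda\in Y$, there is a unique shortest $w\in\We_H$ such that $w\lambda$ is $H$-dominant. By uniqueness, $w$ commutes with $\sigma$. Hence truncation maps our basis bijectively to the $\We'$-orbit sums in $k[Y]$.
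\end{proof}

For a set $Z$ of weights, let $\Theta_Z:=\sum_{\lambda\in Z}e^\lambda q^{(\lambda,\lambda)}$, reduced modulo $2$. By the \emph{coefficients} of a series or polynomial we always mean those of the positive powers of the variable. For a $[\Sigma]$-orbit $o\subset\Sigma$, let $\omega_o$ be the sum of the corresponding fundamental weights.

\begin{prop}\label{prop:theta}
The elements
\[
\vartheta_o:=\sum\bigl\{e^\lambda\bigm|\lambda\in\omega_o+Q,\ (\lambda,\lambda)=(\omega_o,\omega_o)\bigr\}
\]
are polynomial generators of $\h^+(\R G)$, and their truncations generate $J$. The ideal $J$ is also generated by all coefficients of the series $\Theta_{Y\cap\chi}$ with $\chi\in X/Q$.
\end{prop}
\begin{proof}
The weights $\omega_o$ are distinguished by their norms and their classes in $X/Q$. Indeed, in the classical types each (half-)spin weight, and the middle weight of $A_{2j-1}$, is alone in its class. The remaining $\omega_o$ have norms $1,2,3,\dots$, or $2,4,6,\dots$ in type $A$. In the exceptional types the norms are
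\begin{gather*}
G_2\colon 2,6\qquad F_4\colon 1,2,3,6\qquad E_6\colon 2,4,6,12\\
E_7\colon 2,4,6,12,\tfrac32,\tfrac72,\tfrac{15}2\qquad E_8\colon 2,4,6,8,12,14,20,30.
\end{gather*}
Write $\cS(\lambda)$ for a $\We$-orbit sum. For dominant $\lambda=\sum n_o\omega_o$, the product $\prod\cS(\omega_o)^{n_o}$ is $\cS(\lambda)$ plus orbit sums of weights that are lower in the dominance order. These have smaller norm. So the $\cS(\omega_o)$ are polynomial generators of $\h^+(\R G)$.

In this ring, $\vartheta_o-\cS(\omega_o)$ is a sum of terms $\cS(\lambda)$, where $\lambda$ has the same norm as $\omega_o$ and is a sum of at least two of the $\omega_{o'}$. It is therefore a polynomial in the generators $\cS(\omega_{o'})$ of smaller norm. Hence the $\vartheta_o$ are polynomial generators too.

If $\chi=-\chi$, as is the case when $\chi$ meets $Y$ or contains some $\omega_o$, then each coefficient of $\Theta_\chi$ is self-dual of even rank. So all these coefficients lie in the kernel $(x_1,\dots,x_r)$ of the rank map $\h^+(\R G)\to k$, and the $\vartheta_o$ generate this kernel. Finally, $\Theta_\chi$ truncates to $\Theta_{Y\cap\chi}$.
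\end{proof}

\subsection{From the ideal \texorpdfstring{$J$}{J} to the Witt ring}
Let $\cK_*$ be the homology of the Koszul complex of $x_1,\dots,x_r$ over $\cB$. Each $\cK_i$ inherits a grading by $\{0,2\}$.

\begin{lem}\label{lem:ss}
Suppose the algebra $\cK_*$ is generated by $\cK_0=\cB/J$ and $\cK_1$.
\begin{enumerate}
\item[(a)] The ring $\W^*(G/L)$ has a multiplicative filtration $F_0\subset F_1\subset\cdots$ with associated graded algebra $\cK_*$. Here $F_0=\cE$ and $F_1=\cE\oplus\cK_1$, and the degree $j$ part of $\cK_1$ lies in $\W^{j-1}$.
\item[(b)] Let $G$ be of type $D_{2i}$, $E_7$ or $E_8$. If two homogeneous elements of $\cK_1$ have product zero in $\cK_2$, then they have product zero in $\W^*(G/L)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The Koszul algebra $\R L\otimes\Lambda(e_1,\dots,e_r)$, with $\partial e_i=x_i$ and $e_i^*=e_i$, is an equivariant resolution of the ring in \eqref{eq:quot}. Filtering by exterior degree gives a multiplicative spectral sequence for its Tate hypercohomology. As $\h^-(\R L)=0$, the second page is $\cK_*$, with $\cK_i$ contributing to Tate cohomology of parity $i$. The remaining differentials lower $i$ by at least two. They vanish on $\cK_0$ and $\cK_1$, hence everywhere. This gives the filtration. Its term $F_0$ is the image of $\cB$, and $F_1\cap\h^-\cong\cK_1$.

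Explicitly, a class of degree $j$ in $\cK_1$ is represented by $\sum\mu_ie_i$, where $\mu_i$ is a sum of self-dual irreducible representations of degree $j-\deg x_i$. Being a cycle means that
\begin{equation}\label{eq:u}
\textstyle\sum\mu_ix_i=u+u^*
\end{equation}
for some $u\in\R L$, and the corresponding element of $\h^-(K)$ is $[u]$.

We find its degree as in \cite[\S\,4.3]{HZ}. Complexification is injective on real and on quaternionic representations. So the realification of $u$ in $\KO_L^{2j}(\mathrm{pt})$ equals $\sum\mu_ix_i$. This maps to zero in $\KO^{2j}(G/L)$, because the $x_i$ come from $G$ and have rank zero. By Bott's exact sequence, the image of $u$ in $K$ is the complexification of a class in $\KO^{2j-2}(G/L)$.

(b) In these types all fundamental representations are self-dual. The quaternionic ones have dimension $2^{2i-1}$, $56$, $912$ or $27664$, which is divisible by $4$. So all $x_i$ are homogeneous in $\R L/4$. In particular, $K/2$ is a graded ring with involution.

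Let $u'$ be the component of degree $j+2$ of the element $u$ in \eqref{eq:u}. Then $u'+u'^*=4v$ with $v$ self-dual. As $\h^-(\R L)=0$, we can write $u'-2v=w-w^*$. Hence the image of $[u]$ in $\h^-(K/2)$ is homogeneous of degree $j$.

Now take classes of degrees $j$ and $j'$ whose product in $\cK_2$ is zero, and let $\pi\in\h^+(K)$ be their product in the Witt ring. We have just seen that the image of $\pi$ in $\h^+(K/2)$ has degree $j+j'$. On the other hand, $\pi$ lies in $F_1\cap\h^+=\cE$ and in $\W^{j+j'-2}$. So its image also has degree $j+j'-2$, and must vanish. The map $\h^*(K)\to\h^*(K/2)$ is injective, as $K$ is torsion-free and $2$ annihilates Tate cohomology. Thus $\pi=0$.
\end{proof}

In the next proposition, $P$ is a polynomial ring over $k$ in $N$ variables, of which $b$ have degree $2$ and the others have degree $0$. We denote by $\m$ the ideal of the variables, and by $\gamma$ a possibly empty regular sequence of elements of degree $0$.

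\begin{prop}\label{prop:crit}\leavevmode
\begin{enumerate}
\item[(a)] Suppose $\cB=P/(\gamma)$. Suppose $\cB/J$ is a complete intersection, concentrated in degree $0$, in which the variables are nilpotent. Then $\cE=\cB/J$ and $\W^*(G/L)\cong\cE\otimes\Lambda(u_1,\dots,u_d)$. Exactly $\bH-b$ of the $u_i$ have degree $1$, and the others have degree $3$.
\item[(b)] Let $G$ be of type $D_{2i}$, $E_7$ or $E_8$. Declare three variables to be \emph{odd}, and let $P=P^+\oplus P^-$ be the resulting decomposition by parity. Suppose $\cB=P^+/(\gamma)$. Suppose the kernel of $P^+\to\cB/J$ is generated by $N+1$ homogeneous elements $\varphi$, of which $b'$ have degree $2$, where $0\le\bH-b'\le d-1$. Suppose the variables are nilpotent in $S:=P/(\varphi)$. Then $\cE=S^+$ and
\[
\W^*(G/L)\cong\bigl(S^+\oplus\Hom_k(S^-,k)\bigr)\otimes\Lambda(u_1,\dots,u_{d-1}),
\]
where the second summand has square zero. The dual of the degree $j$ part of $S^-$ has degree $2(b'-b)-j-1$. Exactly $\bH-b'$ of the $u_i$ have degree $1$, and the others have degree $3$.
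\end{enumerate}
\end{prop}
\begin{proof}
Lift the $x_i$ to homogeneous elements of $P$ in (a), and of $P^+$ in (b). As $\cB$ has dimension $s$, the sequence $(\gamma,x)$ has length $N+d$. It has $\bH$ members of degree $2$, and it generates an $\m$-primary ideal $I\subset P$. Since $\gamma$ is regular, $\cK_*$ is the Koszul homology $H_*(\gamma,x;P)$ in (a), and its even part $H_*(\gamma,x;P)^+$ in (b).

We may localize at $\m$. This preserves the gradings, because it suffices to invert squares. An invertible homogeneous change of basis then turns any homogeneous generating sequence of $I$ into a fixed minimal one followed by zeros. Each zero contributes an exterior factor to the Koszul homology.

(a) A minimal generating sequence is regular of length $N$. The ideal $I$ contains the whole degree $2$ part of $P$, so the degree $2$ part of $I/\m I$ has dimension $b$. Hence $\cK_*$ is an exterior algebra over $\cB/J$ on $d$ generators, of which $\bH-b$ have degree $2$. By Lemma~\ref{lem:ss}(a) these define odd elements $u_i$ of the Witt ring. Their squares vanish. The resulting map $\cE\otimes\Lambda(u_1,\dots,u_d)\to\W^*(G/L)$ is an isomorphism on associated graded algebras.

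(b) By the condition on $b'$, the list of degrees of $\varphi$ is contained in that of $(\gamma,x)$. So $H_*(\gamma,x;P)$ is the tensor product of $H_*(\varphi;P)$ and an exterior algebra on $d-1$ generators of even parity, of which $\bH-b'$ have degree $2$. By \cite[Theorem~1.6.16]{BH}, $H_i(\varphi;P)=0$ for $i\ge2$, and
\[
H_1(\varphi;P)\cong\Ext_P^N(S,P)\cong\Hom_P(S,H^N_\m(P))\cong\Hom_k(S,k).
\]
The first isomorphism shifts degrees by the total degree $2b'$ of $\varphi$. The last uses the description of $H^N_\m(P)$ by inverse polynomials, whose socle is spanned by the inverse of the product of the variables. It therefore shifts degrees by $2b$ and reverses parity. So $H_1(\varphi;P)^+=\Hom_k(S^-,k)$, with the dual of degree $j$ in degree $2(b'-b)-j$. This module has square zero in $\cK_*$, hence in the Witt ring by Lemma~\ref{lem:ss}(b). We conclude as in (a).
\end{proof}

\section{Proof of Theorems \ref{thm:split} and \ref{thm:exotic}: classical types}\label{sec:classical}

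Consider a lattice $Z$ with an orthogonal basis consisting of vectors $\varepsilon_1,\dots,\varepsilon_m$ of norm $1$ and $\beta_1,\dots,\beta_a$ of norm $2$. Put $y_i:=e^{\varepsilon_i}+e^{-\varepsilon_i}$, $z_j:=e^{\beta_j}+e^{-\beta_j}$, and
\[
c(u)=\sum c_iu^i:=\prod_i(1+y_iu),\qquad c'(u)=\sum c'_ju^j:=\prod_j(1+z_ju).
\]
Divide the $\beta_j$ into blocks of sizes $a_1,\dots,a_l$. Let $\cB_0\subset k[Z]$ be the ring of invariants under signed permutations of the $\varepsilon_i$ and of each block. It is a polynomial ring on the $c_i$ and on the elementary symmetric functions of the $z_j$ in each block. Let $J_0\subset\cB_0$ be the ideal generated by the coefficients of $\Theta_Z$.

\begin{lem}\label{lem:std}
The ideal $J_0$ is generated by the coefficients of $c(u)c'(u^2)$. It contains all $c_i$ with $i$ odd, and $\cB_0/J_0\cong\cF(\lfloor m/2\rfloor,a_1,\dots,a_l)$.
\end{lem}
\begin{proof}
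For $y=e^\varepsilon+e^{-\varepsilon}$, let $\theta(y;q):=\sum_{n\in\ZZ} e^{n\varepsilon}q^{n^2}=1+yq+y^2q^4+\cdots$. Modulo $2$ we have $\theta(0;q)=1$, so Jacobi's triple product identity becomes
\[
\theta(y;q)=\prod_{n\text{ odd}}(1+yv_n),\qquad v_n:=\frac{q^n}{1+q^{2n}}.
\]
Hence $\Theta_Z=\prod_i\theta(y_i;q)\prod_j\theta(z_j;q^2)=\prod_{n\text{ odd}}c(v_n)c'(v_n^2)$. The coefficient of $q^i$ in this product equals the coefficient of $u^i$ in $c(u)c'(u^2)$, modulo the earlier coefficients of that polynomial. This proves the first claim. The odd part of the equation $c(u)c'(u^2)=1$ says that the odd $c_i$ vanish. Its even part is the presentation of $\cF$.
\end{proof}

Now let $m\ge2$ be even, and let $\Delta_\pm$ be the half-spin characters of $D_m$. The representation ring of $\mathrm{Spin}(2m)$ is polynomial on $c_1,\dots,c_{m-2},\Delta_+,\Delta_-$. The integral identities $(\Delta_+\pm\Delta_-)^2=\prod(y_i\pm2)$ imply that, modulo $2$,
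\begin{equation}\label{eq:spin}
c_{m-1}=\Delta_+\Delta_-,\qquad c_m=\Delta_+^2+\Delta_-^2 .
\end{equation}
Thus, for the lattice $\ZZ^m$ and for the root lattice $D_m$, the $\We(D_m)$-invariants are obtained from the $\We(B_m)$-invariants by adjoining $p:=\Delta_+^2$, subject only to
\begin{equation}\label{eq:p}
p^2+c_mp+c_{m-1}^2=0 .
\end{equation}

Let $G$ be classical. Put $Y_0:=Y\cap Q$ in type $A$, and $Y_0:=Y\cap\ZZ^n$ in the other types. On a block of size $n_i$, the involution $\sigma$ reverses the order of the coordinates and changes their signs. The fixed lattice of this block is spanned by $a_i=\lfloor n_i/2\rfloor$ orthogonal roots, on which $\We'$ acts by all signed permutations. So $Y_0$ is a lattice $Z$ as above, with $m-1$ in place of $m$ if $G$ is of type $D$ and $m$ is odd. The group $\We'$ also acts on the $\varepsilon_i$ by all signed permutations, unless $G$ is of type $D$ and $m>0$ is even.

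Where $Y_0$ meets two classes of $X/Q$, they are separated by the parity of the norm. So $Y_0$ contributes precisely the generators of $J_0$ to $J$. We have $Y\ne Y_0$ exactly when all $n_i$ are even and $G$ is of type $A$, of type $B$, or of type $D$ with $m$ even. In that case $Y\setminus Y_0$ consists of the vectors whose coordinates with respect to the $\varepsilon_i$ and $\beta_j$ all lie in $\frac12+\ZZ$.

\paragraph{Types $A$, $B$, $C$, and type $D$ with $m$ odd or zero.}
If $Y=Y_0$, then $(\cB,J)=(\cB_0,J_0)$. Otherwise $\cB=\cB_0[\delta]/(\delta^2+c_mc_a')$, where
\[
\delta:=\prod_i(e^{\varepsilon_i/2}+e^{-\varepsilon_i/2})\prod_j(e^{\beta_j/2}+e^{-\beta_j/2}).
\]
The set $Y\setminus Y_0$ lies in a single class. Its theta series has leading coefficient $\delta$, and all its coefficients are multiples of $\delta$. As $c_mc'_a\in J_0$, we again find $\cB/J=\cB_0/J_0$.

In type $C$, the variables of degree $2$ are the $\lceil m/2\rceil$ odd $c_i$. In the other types only $\delta$ can have degree $2$, and it does so if and only if $\bH>0$. All these variables lie in $J$. So Proposition~\ref{prop:crit}(a) gives the result.

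\paragraph{Type $D$ with $m>0$ even and some $n_i$ odd.}
Here $Y=Y_0$, and $\cB$ is the extension of $\cB_0$ defined by \eqref{eq:p}. Modulo $J_0$, this relation reads $p^2+ep=0$. Proposition~\ref{prop:crit}(a) applies with $b=0$.

\paragraph{The exotic case.}
Put $\xi:=\Delta_+$, $\eta:=\Delta_-$ and $\zeta:=\prod_j(e^{\beta_j/2}+e^{-\beta_j/2})$. Let $P$ be the polynomial ring on these three odd variables, on $c_1,\dots,c_{m-2}$, and on the elementary symmetric functions of the blocks. So $N=m+a+1$, $d=a$, and $\cB=P^+/(\zeta^2+c'_a)$. This is an identification of graded rings if $\zeta$ has degree $n$ and the other variables have degree $0$.

The theta series of the two classes in $Y\setminus Y_0$ have leading coefficients $\xi\zeta$ and $\eta\zeta$, and all their coefficients lie in $(\xi\zeta,\eta\zeta)\cB$. So does $c_mc'_a$, by \eqref{eq:spin}. The kernel of $P^+\to\cB/J$ is therefore generated by
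\[
\zeta^2+c_a',\quad \xi\zeta,\quad\eta\zeta,\quad c_1,c_3,\dots,c_{m-1},
\]
and the coefficients of $u^2,u^4,\dots,u^{n-2}$ in $c(u)c'(u^2)$. These are $3+\frac m2+\frac n2-1=N+1$ elements. By \eqref{eq:spin} and Lemma~\ref{lem:std}, they define the algebra $S$ in Table~\ref{tab:exotic}. As $b'=\bH$, Proposition~\ref{prop:crit}(b) gives the stated ring and degrees.

\section{Proof of Theorems \ref{thm:split} and \ref{thm:exotic}: exceptional types}\label{sec:exceptional}

In this section, the name of a simply-laced diagram also denotes its root lattice.

\subsection{The lattices}
Put $Y_0:=Y\cap Q$. This is the orthogonal sum of the fixed sublattices of the root lattices of the components of $H$. The simply-laced components contribute as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
component & $A_{2a-1}$, $A_{2a}$ & $D_{2j}$ & $D_{2j+1}$ & $E_6$ & $E_7$\\
fixed lattice & $aA_1$ & $D_{2j}$ & $D_{2j}$ & $D_4$ & $E_7$\\
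factor of $\We'$ & $\We(B_a)$ & $\We(D_{2j})$ & $\We(B_{2j})$ & $\We(F_4)$ & $\We(E_7)$\\
\bottomrule
\end{tabular}
\end{center}
For $\lambda\in Y$ we have $2\lambda=\lambda+\sigma\lambda\in Q$. So $Y=Y_0$ unless $G=E_7$.

For $E_7$, we have $X=Q\cup(\lambda_0+Q)$ with $\lambda_0=\frac12(\alpha_2+\alpha_5+\alpha_7)$. As $Y$ lies in the span of $H$, we still have $Y=Y_0$ unless $H$ contains $\alpha_2,\alpha_5,\alpha_7$. If it does, then $\sigma$ permutes these three roots, since it permutes $H$ and preserves $X$. In this case $Y=Y_0\cup(\lambda_0+Y_0)$. The components of $H$ that meet $\{\alpha_2,\alpha_5,\alpha_7\}$ then form a diagram of type
\[
3A_1,\quad A_3+A_1,\quad A_5,\quad D_4+A_1,\quad D_5+A_1\quad\text{or}\quad D_6 .
\]
In the first three cases $H$ may have one further component, of type $A_1$ or $A_2$. In the last three it has none.

\subsection{Components of type \texorpdfstring{$A$}{A}}
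Let $G=E_n$, and suppose all components of $H$ are of type $A$. If $Y=Y_0$, then Lemma~\ref{lem:std} with $m=0$ and Proposition~\ref{prop:crit}(a) with $b=0$ give the result.

Otherwise $\lambda_0\equiv\frac12(\beta_1+\beta_2+\beta_3)$ modulo $Y_0$, where $\beta_1,\beta_2,\beta_3$ come from the components that meet $\{\alpha_2,\alpha_5,\alpha_7\}$. As in \S\,\ref{sec:classical}, we find $\cB=\cB_0[\delta]/(\delta^2+z_1z_2z_3)$ with $\delta$ of degree $2$, and $J=(J_0,\delta)$. If $s=3$, then $z_1z_2z_3\in J_0$, so $\cB/J=\cB_0/J_0$. If $s=4$, we are in case $(*)$, and
\[
\cB/J=\cB_0/(c_1',c_2',c_3',z_1z_2z_3),
\]
because $c_4'=z_1z_2z_3z_4$ is redundant. This is a complete intersection, and $z_1z_2z_3\equiv z_4^3$ modulo $J_0$. In both cases Proposition~\ref{prop:crit}(a) applies with $b=1$.

\subsection{The theta series of \texorpdfstring{$D_6$}{D6}}
For a root lattice, let $f_i$ denote the sum of all $e^\lambda$ with $\lambda$ of norm $2i$. For $D_6$, write $[n_1n_2\dots]$ for the $\We(B_6)$-orbit sum of $(n_1,n_2,\dots)$, with exponents indicating repeated entries. Listing the vectors of each norm gives
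\begin{gather*}
f_1=[1^2],\qquad f_2=[2]+[1^4],\qquad f_3=[21^2]+[1^6],\qquad f_4=[2^2]+[21^4],\\
f_6=[2^3]+[31^3]+[2^21^4],\qquad f_7=[321]+[31^5]+[2^31^2],\\
f_{10}=[42]+[41^4]+[3^21^2]+[32^21^3]+[2^5].
\end{gather*}
Modulo $2$, the element $e^{n\varepsilon}+e^{-n\varepsilon}$ equals $y$, $y^2$, $y^3+y$, $y^4$ for $n=1,2,3,4$. So each orbit sum is a symmetric polynomial in the $y_i$, which we express in the $c_i$. We have $[1^i]=c_i$ and $[2^i]=c_i^2$. With $\equiv$ denoting congruence modulo $c_2$, the others are
\begin{align*}
[21^2]&=c_1c_3, & [31^3]&=c_1^2c_4+c_1c_5, & [42]&\equiv c_3^2,\\
[21^4]&=c_1c_5, & [31^5]&=c_1^2c_6, & [321]&\equiv c_3^2+c_1^2c_4+c_1c_5,\\
[2^21^4]&=c_2c_6, & [32^21^3]&=c_1c_3c_6, & [41^4]&\equiv c_1^3c_5+c_3c_5+c_1^2c_6,\\
[2^31^2]&=c_3c_5, & & & [3^21^2]&\equiv c_3c_5+c_1^2c_6+c_1^2c_4+c_1c_5.
\end{align*}
Therefore
\begin{equation}\label{eq:f}
\begin{gathered}
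f_1=c_2,\qquad f_2=c_1^2+c_4,\qquad f_3=c_1c_3+c_6,\qquad f_4=c_2^2+c_1c_5,\\
f_6=c_3^2+c_1^2c_4+c_1c_5+c_2c_6,\\
f_7\equiv f_6+c_1^2c_6+c_3c_5,\qquad f_{10}\equiv f_6+c_1^2f_4+c_1c_3c_6+c_5^2 .
\end{gathered}
\end{equation}
The formulas for $D_m$ with $m<6$ follow by setting $c_i=0$ for $i>m$.

This already settles $F_4$ and $G_2$. Unless $H=C_3$, the pair $(Y,\We')$ is, up to scaling, as in Lemma~\ref{lem:std}, with either $m,a\le1$ or $a=0$. For $H=C_3$, the lattice is a rescaled $D_3$, and $\cB$ is the hypersurface ring generated by $c_2,c_1^2,c_1c_3,c_3^2$. These four elements are $f_1,f_2,f_3,f_6$. So $\cB/J=k$ in all cases, and Proposition~\ref{prop:crit}(a) applies with $b=0$.

\subsection{Components of types \texorpdfstring{$D_4$, $D_5$ and $E_6$}{D4, D5 and E6}}
The ring $k[D_4]^{\We(D_4)}$ is spanned by those monomials in $c_1,c_2,\Delta_\pm$ whose weights lie in the root lattice. With $t:=c_1^2$, $p:=\Delta_+^2$, $p':=\Delta_-^2$ and $w:=c_1\Delta_+\Delta_-$, it is
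\[
k[c_2,t,p,p',w]/(w^2+tpp').
\]
The group $\We(F_4)/\We(D_4)$ fixes $c_2$ and $w$ and acts on $t,p,p'$ by all permutations. The stabilizer of $t$ is $\We(B_4)$. By \eqref{eq:spin} and \eqref{eq:f},
\[
f_1=c_2,\quad f_2=t+p+p',\quad f_3=w,\quad f_4=f_1^2,\quad f_6=tp+tp'+pp' .
\]
Hence $\cC:=k[D_4]^{\We(F_4)}$ is the polynomial ring $k[f_1,f_2,f_3,f_6]$. The invariants of $\We(B_4)$ and of $\We(D_4)$ are obtained from $\cC$ by universally adjoining one root $t$, respectively all three roots, of
\begin{equation}\label{eq:cubic}
T^3+f_2T^2+f_6T+f_3^2 .
\end{equation}

\paragraph{$H=D_4$, $D_5$ or $E_6$.}
Here $Y=D_4$. All coefficients of $\Theta_Y$ lie in $\cC$ and have even rank, so $J=(f_1,f_2,f_3,f_6)$. The cubic becomes $T^3$, and $\cB/J$ is $\cF(1,1,1)$, $\cF(1,2)$ or $k$, respectively. Proposition~\ref{prop:crit}(a) applies with $b=0$.

\medskip
If $H$ has a further component, then that component is unique and of type $A_1$ or $A_2$. So $Y_0=D_4\oplus\ZZ\beta$ for a root $\beta$. Put $z:=e^\beta+e^{-\beta}$.

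\begin{lem}\label{lem:D4A1}
The coefficients of $\Theta_{D_4\oplus\ZZ\beta}$ generate the ideal $(f_1+z,\ f_2+z^2,\ f_3+z^3,\ f_6,\ z^4)$ of $\cC[z]$.
\end{lem}
\begin{proof}
Let $I$ be the ideal they generate, and let $\theta:=\theta(z;q^2)=1+zq^2+z^2q^8+O(q^{18})$. Modulo $I$,
\[
\Theta_{D_4}=\theta^{-1}=1+zq^2+z^2q^4+z^3q^6+(z^4+z^2)q^8+z^5q^{10}+(z^6+z^4)q^{12}+\cdots.
\]
Since $f_4=f_1^2$, we find $z^4\in I$. The other four elements then lie in $I$ as well. So $\cC[z]/I$ is a quotient of $k[z]/(z^4)$.

Conversely, the fixed lattice of the reflection in a root of $D_4$ is $3A_1$. Truncate along this reflection, and then set $z_1=z_2=z_3=z$. This gives a ring homomorphism $\cC\to k[z]$ that takes $\Theta_{D_4}$ to $\theta^3$. As $\theta\equiv1$ modulo $z$, we have $\theta^4\equiv1$ modulo $z^4$. So the resulting surjection $\cC[z]\to k[z]/(z^4)$ annihilates $I$.
\end{proof}

\paragraph{$G=E_8$ and $H$ has two components.}
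Here $Y=Y_0$. Over $k[z]/(z^4)$, the cubic \eqref{eq:cubic} becomes $T^3+z^2T^2=(T+z^2)^3$. Translating its roots by $z^2$ yields the rings in Table~\ref{tab:split}, and Proposition~\ref{prop:crit}(a) applies with $b=0$. We note for later use that
\begin{equation}\label{eq:D5A1}
\cB/J=k[z,t]/(z^4,\ t^3+z^2t^2)\qquad\text{for } D_5+A_1\subset E_8 .
\end{equation}
All cases that remain are exotic, so Theorem~\ref{thm:split} is proved.

\paragraph{$G=E_7$ and $H=D_5+A_1$ or $D_4+A_1$.}
Here $\lambda_0+Y_0=(\ZZ^4\setminus D_4)\times(\frac12+\ZZ)\beta$. Take the odd variables $\xi:=c_1$, $\eta:=c_3$ and $\zeta:=e^{\beta/2}+e^{-\beta/2}$, so that $z=\zeta^2$. For $D_5+A_1$ we have $\cB=P^+$ with $P=k[c_1,\dots,c_4,\zeta]$, where only $\zeta$ has degree $2$.

The theta series of $\ZZ^4\setminus D_4$ is $c_1q+c_3q^3+\cdots$, and each coefficient is a combination of $c_1$ and $c_3$ with coefficients in $P^+$. The theta series of $(\frac12+\ZZ)\beta$ is $\zeta q^{1/2}$ times a unit of $k[z][[q]]$. So $\lambda_0+Y_0$ contributes the ideal $(\xi\zeta,\eta\zeta)$. By Lemma~\ref{lem:D4A1}, $J$ is generated by the six elements
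\[
c_2+z,\quad c_4+\xi^2+z^2,\quad \xi\eta+z^3,\quad \eta^2+\xi^2c_4,\quad \xi\zeta,\quad\eta\zeta,
\]
since $z^4=z(\xi\eta+z^3)+\xi\zeta\cdot\eta\zeta$. Eliminating $c_2$ and $c_4$ gives the algebra in Table~\ref{tab:exotic}. For $D_4+A_1$, we add the variable $p$ and the relation \eqref{eq:p}. In both cases Proposition~\ref{prop:crit}(b) applies, with $b=1$, $b'=2$, $\bH=3$ and $d=2$.

\subsection{Components of types \texorpdfstring{$D_6$, $D_7$ and $E_7$}{D6, D7 and E7}}

\paragraph{$G=E_7$ and $H=D_6$.}
Define $g_1,g_2,g_3\in\R(E_7)/2$ by letting $g_1$, $g_2$ and $g_2+g_3$ be the sums over all weights of norms $\frac32$, $\frac72$ and $\frac{15}2$. By Proposition~\ref{prop:theta},
\begin{equation}\label{eq:RE7}
\R(E_7)/2=k[f_1,f_2,f_3,f_6,g_1,g_2,g_3].
\end{equation}
The lattice $Y$ is the union of $D_6$ and one half-spin class, say that of $\Delta_+$. So $\cB=P^+$ for $P=k[c_1,\dots,c_4,\Delta_+,\Delta_-]$, with odd variables $\xi:=c_1$, $\eta:=c_3$ and $\zeta:=\Delta_-$. The two variables $\Delta_\pm$ have degree $2$.

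The truncations of the $f_i$ are given by \eqref{eq:f}. To find those of the $g_i$, put $U_0=1$, $U_1=y-1$ and $U_2=y^2-y-1$. Over $\ZZ$,
\[
(\pm1)^n\bigl(e^{(n+1/2)\varepsilon}\pm e^{-(n+1/2)\varepsilon}\bigr)=(e^{\varepsilon/2}\pm e^{-\varepsilon/2})\,U_n(\pm y).
\]
Consider the vectors in the class of $\Delta_+$ whose coordinates have absolute values $n_i+\frac12$, in any order. Multiply the above identities over the six coordinates, and average over the two signs. This shows that the sum over these vectors is $\Delta_+U^{\mathrm{ev}}+\Delta_-U^{\mathrm{odd}}$. Here $U$ is the sum of the distinct permutations of $\prod U_{n_i}(y_i)$, split into its parts of even and odd degree in the $y_i$.

The vectors of norm $\frac72$ have $(n_i)=(1,0^5)$. Those of norm $\frac{15}2$ have $(n_i)=(2,0^5)$ or $(1^3,0^3)$. Modulo $2$, the corresponding polynomials $U$ are $c_1$, $c_1^2+c_1$ and $c_3$. Thus truncation is given by
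\begin{equation}\label{eq:g}
g_1\mapsto\Delta_+,\qquad g_2\mapsto c_1\Delta_-,\qquad g_3\mapsto c_3\Delta_-+c_1^2\Delta_+ .
\end{equation}
The ideal $J$ is generated by the images of the seven variables in \eqref{eq:RE7}. Those of $g_1,f_1,f_2$ give $\Delta_+=c_2=0$ and $c_4=\xi^2$, whence $c_5=0$ and $c_6=\zeta^2$. The other four become $\xi\zeta$, $\eta\zeta$, $\xi\eta+\zeta^2$ and $\eta^2+\xi^4$. Proposition~\ref{prop:crit}(b) applies with $b=2$, $b'=\bH=3$ and $d=1$.

\paragraph{$G=E_8$ and $H=D_7$ or $D_6$.}
Here $Y=D_6$. For $H=D_7$ we have $\cB=P^+$, where $P=k[c_1,\dots,c_6]$ has odd variables $\xi:=c_1$, $\eta:=c_3$ and $\zeta:=c_5$. Let $J'\subset J$ be generated by the seven elements $f_1,f_2,f_3,f_4,f_6,f_7,f_{10}$. By \eqref{eq:f}, the first three give $c_2=0$, $c_4=\xi^2$ and $c_6=\xi\eta$. The other four then generate the ideal
\[
(\xi\zeta,\ \eta^2+\xi^4,\ \eta\zeta+\xi^3\eta,\ \zeta^2+\xi^6).
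\]
These relations imply $\xi^4\eta=\xi^7=0$. So $\cB/J'$ is spanned by
\begin{equation}\label{eq:basis}
1,\quad\xi^2,\quad\xi^4,\quad\xi^6,\quad\xi\eta,\quad\xi^3\eta .
\end{equation}

We claim that $J'=J$. The reflection in $\varepsilon_5+\varepsilon_6$ has fixed lattice $D_4\oplus\ZZ\beta$, with $\beta=\varepsilon_5-\varepsilon_6$. Truncation along it takes $\Theta_{D_6}$ to $\Theta_{D_4\oplus\ZZ\beta}$. It therefore induces a homomorphism from $\cB/J$ to the ring \eqref{eq:D5A1}. As $(1+y_5u)(1+y_6u)$ truncates to $1+zu^2$, this homomorphism sends
\[
\xi^2\mapsto t,\qquad \xi\eta\mapsto c_1(c_3+zc_1)=z^3+zt .
\]
The images of the elements \eqref{eq:basis} are $1$, $t$, $t^2$, $z^2t^2$, $z^3+zt$ and $z^3t+zt^2$. They are linearly independent. So $J'=J$, and \eqref{eq:basis} is a basis of $\cB/J$.

For $H=D_6$, we add the variable $p$ and the relation \eqref{eq:p}. In both cases Proposition~\ref{prop:crit}(b) applies with $b=b'=\bH=0$ and $d=2$.

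\paragraph{$G=E_8$ and $H=E_7$.}
Here $Y=E_7$ and $\cB=P^+$, where $P$ is the ring \eqref{eq:RE7} with odd variables $g_1,g_2,g_3$. All variables now have degree $0$. The ideal $J$ is generated by the eight elements $f_1,f_2,f_3,f_4,f_6,f_7,f_{10},f_{15}$. Let $\bar f_i$ be the image of $f_i$ in $P/(f_1,f_2,f_3,f_6)=k[g_1,g_2,g_3]$. In view of Proposition~\ref{prop:crit}(b), with $(\xi,\eta,\zeta)=(g_1,g_2,g_3)$, it remains to prove the following.

\begin{lem}\label{lem:E7}
$(\bar f_4,\bar f_7,\bar f_{10},\bar f_{15})=(g_1g_2,\ \ g_1g_3+g_2^2,\ \ g_2g_3+g_1^4,\ \ g_3^2)$.
\end{lem}
\begin{proof}
We first determine which monomials can occur. Let $s_i$ be the orbit sum of the fundamental weight $\omega_i$ of $E_7$. Listing the dominant weights of norm at most $12$ gives
\begin{gather*}
g_1=s_7,\quad g_2=s_2,\quad g_3=s_5+s_2,\\
f_1=s_1,\quad f_2=s_6,\quad f_3=s_3+s_7^2,\quad f_6=s_4+\cS(\omega_1+2\omega_7).
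\end{gather*}
Call $(2\rho,\lambda)$ the \emph{height} of $\lambda$. The heights of $\omega_1,\dots,\omega_7$ are $34,49,66,96,75,52,27$. Assign these heights to the $s_i$, and assign the heights $27,49,75$ to $g_1,g_2,g_3$. Then $\bar s_1=\bar s_6=0$ and $\bar s_3=g_1^2$. The element $\bar s_4$ is even, of height at most $88$ and without constant term, so it is a combination of $g_1^2$ and $g_1g_2$. In particular, passing to the quotient does not increase heights, and $g_3$ arises only from $s_5$.

As $(2\rho,2\rho)=798$, a weight of norm $2i$ has height at most $\sqrt{1596\,i}$. So $\bar f_4,\bar f_7,\bar f_{10},\bar f_{15}$ have heights at most $79$, $105$, $126$, $154$. They are even and have no constant term. The non-constant even monomials of height at most $154$ are:
\[
\begin{array}{ccccccccc}
g_1^2&g_1g_2&g_2^2&g_1g_3&g_1^4&g_2g_3&g_1^3g_2&g_3^2&g_1^2g_2^2\\
54&76&98&102&108&124&130&150&152
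\end{array}
\]
Write $f_i$ as a polynomial in the $s_j$. Every monomial whose highest weight has norm $2i$ occurs with coefficient $1$, and no monomial of larger norm occurs. The weights $\omega_2+\omega_7$, $\omega_5+\omega_7$, $\omega_2+\omega_5$ and $2\omega_5$ have norms $8$, $14$, $20$ and $30$, while $\omega_4$ and $2\omega_2$ have norm greater than $8$. Hence $g_1g_2$, $g_1g_3$, $g_2g_3$ and $g_3^2$ occur with coefficient $1$ in $\bar f_4$, $\bar f_7$, $\bar f_{10}$ and $\bar f_{15}$, respectively.

Denote the four asserted generators by $R_1,\dots,R_4$. By the above, the $j$-th of the elements $\bar f_4,\bar f_7,\bar f_{10},\bar f_{15}$ is congruent, modulo even multiples of $R_1,\dots,R_{j-1}$, to $R_j+\ell_j$, where $\ell_j$ is a linear combination of $g_1^2$, $g_2^2$ and $g_1^4$. We must show that $\ell_j=0$.

Truncation from $E_7$ to $D_6$ takes $\Theta_{E_7}$ to $\Theta_{D_6}$. It therefore induces a homomorphism $\psi$ from $k[g_1,g_2,g_3]^+$ to the ring $\cB/J$ for $D_6\subset E_8$, and $\psi$ annihilates all $\bar f_i$. That ring has a basis consisting of the elements \eqref{eq:basis} and their products with $p$. We compute $\psi$ from \eqref{eq:g}, using $\Delta_+^2=p$, $\Delta_+\Delta_-=c_5$ and $\Delta_-^2=p+c_6$. In the notation of that case,
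\begin{align*}
\psi(g_1^2)&=p, & \psi(g_1g_2)&=\xi\zeta=0,\\
\psi(g_2^2)&=\xi^2p+\xi^3\eta, & \psi(g_1g_3)&=\eta\zeta+\xi^2p=\xi^2p+\xi^3\eta,\\
\psi(g_1^4)&=\xi\eta p+\xi^6, & \psi(g_2g_3)&=\xi\eta(p+\xi\eta)+\xi^3\zeta=\xi\eta p+\xi^6,\\
&& \psi(g_3^2)&=\eta^2(p+\xi\eta)+\xi^4p=0 .
\end{align*}
So $\psi$ annihilates every $R_j$, and hence every $\ell_j$. The three values on the left are linearly independent. Thus $\ell_j=0$.
\end{proof}

This establishes all presentations in Theorem~\ref{thm:exotic}. Whenever $|\zeta|=2$, we have $\xi\zeta=\eta\zeta=0$ in $S$. So $S^+$ is always concentrated in degree $0$.

\section{Proof of Theorem \ref{thm:ext}}\label{sec:final}

We first prove the last assertion of Theorem~\ref{thm:exotic}.

\begin{lem}
If $G/L$ is exotic, then $\W^*(G/L)$ is not the tensor product of an evenly graded ring and an exterior algebra on generators of odd degrees.
\end{lem}
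\begin{proof}
Let $\mathfrak n$ be the ideal generated by the elements of odd degrees. In such a tensor product, $\mathfrak n/\mathfrak n^2$ would be free over $\W^*/\mathfrak n$. Our presentations show that $\W^*/\mathfrak n=\cE$ and $\mathfrak n/\mathfrak n^2=\cM\oplus\cE^{d-1}$. As $\cE$ is local, $\cM$ would be free. We have $\cM\ne0$, since the defining relations of $S$ are even and so $\xi\neq0$. It therefore suffices to find a non-zero element of $S^+$ that annihilates $\xi$, $\eta$ and $\zeta$. Adjoining $p$ is a free extension, so we may ignore the two rows of Table~\ref{tab:exotic} that involve $p$.

In type $D_n$, take the top class of $\cF$. By Poincar\'e duality it is a multiple of the non-zero classes $e$ and $e'$, and we have $e\zeta=e'\xi=e'\eta=0$. It is non-zero in $S$: the quotient $S/(\eta)$ is graded by the parities of the exponents of $\xi$ and $\zeta$, and its component of degree $(0,0)$ is $\cF/(ee')=\cF$.

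For $G=E_7$, take $\xi^4$. The relations give $\xi\zeta=\xi^2\eta=\xi^5=0$, and $\xi^4$ is non-zero in $S/(\zeta)=k[\xi,\eta]/(\xi\eta,\eta^2+\xi^4)$.

For $D_7\subset E_8$, take the basis element $\xi^6$ of \eqref{eq:basis}; here $\xi\zeta=\xi^4\eta=\xi^7=0$. For $E_7\subset E_8$, take $\xi^4=\eta\zeta$. It annihilates $\xi,\eta,\zeta$ because $\xi\eta=\zeta^2=0$, and it is non-zero because $\psi(g_1^4)\neq0$ in the proof of Lemma~\ref{lem:E7}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
An exotic variety violates (i) if it is of type $D_n$ with $m=2$, and it violates (ii) otherwise. By the lemma, its Witt ring is not an exterior algebra on odd generators.

For all other flag varieties, Theorem~\ref{thm:split} shows that $\W^*/\mathfrak n=\cE$. So the Witt ring is an exterior algebra on odd generators if and only if $\cE=k$, and then it has $d$ generators. It remains to inspect Table~\ref{tab:split}, using that $\cF(a_0,\dots,a_l)=k$ if and only if at most one $a_i$ is non-zero.

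In the first, second and fourth rows, (ii) holds. Every component of $H$ contributes one non-zero $a_i$, except for the terminal component $\{\alpha_n\}$ that occurs when $m=1$ in types $B_n$ and $C_n$. This is also the only component whose root length cannot occur in another component. So in these rows $\cE=k$ is equivalent to (i).

In the third, fifth and seventh rows, $\cE\ne k$, and (i) or (ii) fails. In the sixth row, $\cE=k$ precisely for $H=E_6$, in accordance with (ii). For $F_4$ and $G_2$, both conditions always hold, and $\cE=k$.
\end{proof}

\end{document}
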